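\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{parskip}
\swapnumbers \numberwithin{equation}{section}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Im{\operatorname{Im}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\begin{document}

\title[Classification of Loose and Pseudo-Legendrian Knots]
{An Elementary Proof of the Classification of Loose Legendrian and Pseudo-Legendrian Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Cahn and Chernov: the classification of Legendrian knots in the complement of an overtwisted disk, and the classification of knots transverse to a nowhere-zero vector field. The second reduces to one figure-eight corrugation. The first then follows from an explicit formula, which turns an isotopy transverse to the Reeb field into a Legendrian isotopy of stabilized knots, and from the fact that an overtwisted disk lets one cancel stabilizations. The proof uses no $h$-principle and no convex surface theory, and the ambient manifold need not be compact.
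\end{abstract}

\maketitle

\section{Introduction}

All manifolds and maps are smooth, and $S^1=\R/2\pi\Z$. The letter $M$ denotes a connected oriented Riemannian $3$-manifold, compact or not. An {\it overtwisted disk} is a copy of the germ of $\ker(\cos r\,dz+r\sin r\,d\theta)$ along $\{r\le\pi,\ z=0\}$. (The disks allowed by other common definitions have such a disk in each of their neighborhoods; see \cite[Chapter 4]{Geiges}.)

Let $V$ be a nowhere-zero vector field on $M$. An immersed curve is {\it $V$-transverse} if its velocity is never a multiple of $V$. Such a curve is framed by $V$. A Legendrian knot is $V$-transverse for every coorienting vector field $V$ of the contact structure. We write $\mathcal{FK}$, $\mathcal{FC}$ and $\mathcal{VC}$ for components of the spaces of framed knots, framed immersions and $V$-transverse immersions. A loop in $\mathcal{FK}$ or $\mathcal{FC}$ sweeps out a torus in $M$. Taking half the value of the Euler class of $V^\perp$ on this torus defines the {\it kink-cancelling homomorphisms}
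$$\bar i_V:\pi_1(\mathcal{FK},K)\to\Z,\qquad \bar h_V:\pi_1(\mathcal{FC},K)\to\Z .$$

One would like to know when the framed isotopy class and the Legendrian homotopy class determine a Legendrian knot. For knots missing a common overtwisted disk, Dymara \cite{Dymara,Dymara2} and Ding--Geiges \cite{DG1} showed that they do under additional assumptions, which force both homomorphisms to vanish. Cahn and Chernov \cite{CC} found the general statement.

\begin{customthm}{1}[Cahn--Chernov; proved in Section \ref{loose.sec}]\label{main1}
Let $\xi$ be a contact structure on $M$ cooriented by $V$, and let $D$ be an overtwisted disk. Suppose that the Legendrian knots $L,L'\subset M\setminus D$ satisfy the following conditions:
\begin{enumerate}
\item they lie in the same framed isotopy class;
\item they are joined by a path of Legendrian immersions;
\item $\Im\bar i_V=\Im\bar h_V$ for this framed isotopy class.
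\end{enumerate}
Then $L$ and $L'$ are Legendrian isotopic, and the isotopy can be chosen in $M\setminus D$.
\end{customthm}

They deduce it from a classification of $V$-transverse knots. In a positively oriented chart where $V=\partial/\partial z$, let $K^i$ be the result of adding $|i|$ pairs of kinks to the $xy$-diagram of $K$. The two kinks of a pair have opposite crossings. All the kinks turn counterclockwise if $i>0$ and clockwise if $i<0$.

\begin{customthm}{2}[Cahn--Chernov; proved in Section \ref{vtrans.sec}]\label{main2}
Let $V$ be any nowhere-zero vector field on $M$, and let $K$ be a $V$-transverse knot with classes $\mathcal{FK}$, $\mathcal{FC}$ and $\mathcal{VC}$. Under the kinking operation,
\begin{itemize}
\item the $V$-transverse homotopy classes in $\mathcal{FC}$ form a torsor over $\Z/\Im\bar h_V$;
\item the $V$-transverse isotopy classes in $\mathcal{FK}$ form a torsor over $\Z/\Im\bar i_V$;
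\item the $V$-transverse isotopy classes in $\mathcal{FK}\cap\mathcal{VC}$ form a torsor over $\Im\bar h_V/\Im\bar i_V$.
\end{itemize}
\end{customthm}

The proof of Theorem \ref{main2} in \cite{CC}, which is carried over to links in \cite{CCC}, follows an isotopy through its Reidemeister moves and keeps track of four kinds of kinks. Theorem \ref{main1} is then obtained, for closed $M$, from the $h$-principle for loose knots \cite[Theorem 7.19]{CE}, whose usual proof rests on Eliashberg's classification of overtwisted contact structures \cite{El}. We replace the diagrammatic argument by one formula, and the $h$-principle by a second formula and two short lemmas. Apart from general position, we use only the basic facts (A) and (B) about Legendrian knots recalled in Section \ref{stable.sec}.

Several of the ideas have a history. The figure-eight corrugation is Thurston's \cite{Levy}, and is an instance of Gromov's convex integration \cite{Gromov}. We apply it in the normal direction, so that knots stay embedded. The plan of stabilizing and then destabilizing near the disk goes back to \cite{Dymara2,DG1}, and del Pino and Nakamura \cite{dPN} have recently made it quantitative, also using parallel copies of the disk. Proposition \ref{stable.prop} is a form of the theorem of Fuchs and Tabachnikov \cite{FT}. That theorem was proved in general $3$-manifolds by convex surface theory in \cite{DG2}, and with parameters in \cite{CdP}; an oscillatory formula approximating a single curve by a Legendrian one is given in \cite{HMW}. The statement of Lemma \ref{destab.lem} is well known \cite{DG1,MNPS}. We prove both results directly.

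The paper is organized as follows. Section \ref{vtrans.sec} proves Theorem \ref{main2}; a reader who grants \cite[Theorem 7.19]{CE} needs nothing further to recover Theorem \ref{main1} as in \cite{CC}. Section \ref{stable.sec} produces Legendrian isotopies after stabilization. Section \ref{loose.sec} cancels the stabilizations and proves Theorem \ref{main1}.

\section{Tangencies and the Classification of $V$-Transverse Knots}\label{vtrans.sec}

We may assume $|V|=1$. Let $K_s$, $s\in[0,1]$, be a path of immersions with $V$-transverse endpoints, stationary near $s=0,1$. Put $A=[0,1]\times S^1$, and let a prime denote $\partial/\partial t$. Over $A$, the cross product $V\times K'$ is a section of both plane bundles $V^\perp$ and $(K')^\perp$, which we orient by $V$ and $K'$. It does not vanish on $\partial A$, so it defines relative Euler numbers $e$ and $\tau$ of these two bundles. Both numbers are additive under concatenation and invariant under homotopies of the path that fix its endpoints.

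As a section of $(K')^\perp$, the product $V\times K'$ is the framing by $V$ turned through a right angle. So the path lifts to a framed path between the $V$-framings of its endpoints exactly when $\tau=0$.

After a small perturbation, $V\times K'$ has finitely many zeros, all transverse. Call such a {\it tangency} positive or negative according to whether $K'$ is a positive or negative multiple of $V$. Let $n_\pm$ count the positive and negative tangencies, with their signs as zeros in $V^\perp$. The two bundles coincide at a tangency, and their orientations agree only at the positive ones. Hence
$$e=n_++n_-,\qquad \tau=n_+-n_- .$$
A framed path therefore has $n_+=n_-=e/2$, and we call this integer its {\it degree}. The degree of a loop is its value under $\bar h_V$ or $\bar i_V$. A $V$-transverse path has degree $0$. The converse is the heart of Theorem \ref{main2}.

\begin{lem}\label{corr.lem}
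If two $V$-transverse immersions (respectively, knots) are joined by a framed homotopy (isotopy) of degree $0$, then they are joined by a $V$-transverse homotopy (isotopy).
\end{lem}

\begin{proof}
Choose disjoint closed disks in the interior of $A$, one surrounding the positive tangencies and one the negative tangencies. We remove the tangencies in the first disk $\Delta$ by a change supported in $\Delta$. The same argument for $-V$ then deals with the second disk.

Over $\Delta$, the plane field $P=(K'/|K'|+V)^\perp$ is transverse to both $K'$ and $V$. Extend it over $A$ as a complement to $K'$. The exponential map of $P$ gives tubular neighborhoods of the curves $K_s$. Thus any $C^0$-small section of $P$, however large its derivative, defines a new path of immersions, which are embeddings if the $K_s$ are.

Trivialize $P$ over $\Delta$ by a coordinate $w\in\C$. In the tubular coordinates $(t,w)$, the field $V$ is a positive multiple of $\partial_t+p(s,t,w)$ for some complex-valued function $p$. The graph of a section $f$ is tangent to $V$ exactly where $f'=p(s,t,f)$.

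Put $p_0=p(s,t,0)$. Since $K'\equiv-p_0$ modulo $V$, the winding number of $p_0$ along $\partial\Delta$ is $\pm n_+=0$. So there is a nowhere-zero function $q:\Delta\to\C$ that equals $-p_0$ near $\partial\Delta$. Choose a cutoff $\rho\ge0$ that vanishes near $\partial\Delta$ and equals $1$ wherever $q\neq-p_0$. The velocity of the figure-eight curve $\Gamma(\theta)=\frac12\sin2\theta-i\cos\theta$ is
$$\gamma(\theta)=\cos2\theta+i\sin\theta .$$
It avoids $(-\infty,0]$, because it is real only when it equals $1$. Fix $B$ with $B|q|\min|\gamma|>|p_0|$ on $\Delta$, and for a large integer $N$ set
$$f=\frac BN\,\rho\,q\,\Gamma(Nt).\qquad\text{Then}\qquad f'-p(s,t,f)=-p_0+B\rho q\gamma(Nt)+O(1/N).$$
The function $-p_0+B\rho q\gamma(\theta)$ has no zero on the compact set $\Delta\times S^1$. Indeed, where $q=-p_0$ it equals $q(1+B\rho\gamma)\ne0$. Elsewhere $\rho=1$, and its second term is larger in modulus than its first. So for large $N$ the graph of $f$ has no tangencies over $\Delta$.
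\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathcal X$ be $\mathcal{FC}$ or $\mathcal{FK}$, and let $I$ be the image of $\bar h_V$ or $\bar i_V$ accordingly. For $V$-transverse $J\in\mathcal X$, let $d(J)\in\Z/I$ be the degree of a path in $\mathcal X$ from $K$ to $J$. Two such paths differ by a loop, so $d$ is well defined, and it is constant on $V$-transverse classes. If $d(J)=d(J')$, then inserting a suitable loop at $K$ gives a path of degree $0$ from $J$ to $J'$. By Lemma \ref{corr.lem}, $J$ and $J'$ lie in the same $V$-transverse class.

The birth of a counterclockwise kink is modelled on $(t^2,\,t^3-st,\,\pm t)$ as $s$ increases through $0$, where the sign determines the crossing. The velocity is $(2t,\,3t^2-s,\,\pm1)$, so there is one tangency, and it contributes $+1$ to $n_\pm$. Reflecting in a vertical plane gives the clockwise kinks, which contribute $-1$. Hence $J$ is joined to $J^i$ by a framed path of degree $i$, and $d(J^i)=d(J)+i$.

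Thus $d$ is a bijection from the set of $V$-transverse classes in $\mathcal X$ to $\Z/I$, and it turns kinking into translation. This proves the first two statements. The map from isotopy classes to homotopy classes becomes the projection $\Z/\Im\bar i_V\to\Z/\Im\bar h_V$. Its fiber over $0$ is $\Im\bar h_V/\Im\bar i_V$, which proves the third.
\end{proof}

\section{Legendrian Isotopy up to Stabilization}\label{stable.sec}

We write $\simeq$ for Legendrian isotopy of oriented knots. The following facts are standard; see \cite[Section 2.6]{Geiges} and \cite{Etnyre,FT}.

\begin{itemize}
\item[(A)] A Legendrian isotopy of a knot or of a compact arc extends to a compactly supported contact isotopy. In a connected contact $3$-manifold, any two short oriented Legendrian arcs are related by such an isotopy.
\item[(B)] The stabilizations $S_+$ and $S_-$ are well-defined, commuting operations on Legendrian isotopy classes. In a Darboux chart they add a zigzag to the front. Equivalently, they add a small loop to an embedded arc of the Lagrangian projection, and restore the area by a slight perturbation nearby. The direction of the loop determines the sign.
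\end{itemize}

The shape of the small loop in (B) is immaterial. A planar isotopy of the loop lifts to a Legendrian isotopy, since the height gap at the double point is the enclosed area, and small changes of area can be made up further along the arc.

\begin{prop}\label{stable.prop}
Let $\alpha$ be a contact form on $M$ with Reeb field $R$. If Legendrian knots $L$ and $L'$ are joined by an $R$-transverse isotopy $K_s$, then $S_+^mS_-^nL\simeq S_+^mS_-^nL'$ for some $m,n\ge0$.
\end{prop}

\begin{proof}
{\it Coordinates.} Put $g_s=\alpha(K_s')$, so that $g_0=g_1=0$. Since $K_s'$ is not in the kernel of $d\alpha$, the knot $K_s$ is the core of a thin annulus on which $d\alpha$ is an area form. Choose coordinates on this annulus so that $K_s(x)=(x,0)$ and $d\alpha=dx\wedge dy$. The form $\alpha-(g_s(x)-y)\,dx$ is closed on the annulus and restricts to zero on the core, so it equals $dH$ with $H=0$ on the core. Thicken the annulus by the Reeb flow, and let $z$ be the flow time plus $H$. All of this can be done smoothly in $s$. For some $\varepsilon>0$ we obtain coordinates $(x,y,z)\in S^1\times[-\varepsilon,\varepsilon]^2$ around each $K_s$, in which
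$$\alpha=dz+(g_s(x)-y)\,dx .$$
Locally $(x,y,z+\int g_s\,dx)$ is a Darboux chart, with Lagrangian projection $(x,y)$.

{\it The curves.} Choose a function $a(s,t)\ge0$ that vanishes where $|g_s(t)|\le\varepsilon/4$ and is a large constant where $|g_s(t)|\ge\varepsilon/2$. Put $c=g_s(t)/(1+a^2/2)$. Since $(1+a)/(1+a^2/2)\le3/2$ for all $a$, and this ratio tends to $0$ as $a\to\infty$, we can arrange that $|c|(1+a)\le3\varepsilon/4$ everywhere. For a large integer $N$, define the Legendrian curve $\Lambda_s$ by
$$x=t+\frac aN\sin Nt,\qquad y=c\,x'+\kappa_s,\qquad z=\int_0^t\bigl(y-g_s(x)\bigr)\,x'\,dt,$$
where the constant $\kappa_s$ is chosen to make $z$ periodic. Before defining $y$ and $z$, we perturb $x$ away from $s=0,1$, by less than $1/N$ in the $C^1$-norm, to make it a generic family of functions of $t$. Its critical points are then nondegenerate, apart from finitely many births and deaths at distinct values of $s$.

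We have $x'=1+a\cos Nt+O(1/N)$, so
$$c\,x'^2=g_s(t)+2ac\cos Nt+\tfrac12a^2c\cos2Nt+O(1/N).$$
Hence $\int_0^tc\,x'^2\,dt$ and $\int_0^tg_s(x)x'\,dt$ both equal $\int_0^tg_s\,dt+O(1/N)$. It follows that $\kappa_s$ and $z$ are $O(1/N)$, and that $|y|<\varepsilon$ for large $N$. So $\Lambda_s$ stays in the coordinate domain. Also $\Lambda_0=L$ and $\Lambda_1=L'$.

{\it Each $\Lambda_s$ is injective.} At a critical point of $x$ we have $a>0$, and so $|g_s(t)|>\varepsilon/4$. Lift $x$ to a map $\R\to\R$, and suppose $x(t_1)=x(t_2)$ with $t_1<t_2$. Then $[t_1,t_2]$ has length $O(1/N)$ and contains a critical point. For large $N$ the function $c$ therefore has no zero on this interval, and
$$z(t_2)-z(t_1)=\int_{t_1}^{t_2}c\,x'^2\,dt+\int_{x(t_1)}^{x(t_2)}\bigl(\kappa_s-g_s(x)\bigr)\,dx=\int_{t_1}^{t_2}c\,x'^2\,dt\neq0 .$$

{\it Singular moments.} Where $x'=0$ we have $y'=c\,x''$ with $c\ne0$. Thus $\Lambda_s$ is a Legendrian knot except at the births and deaths. Near one of these there is no other strand, by injectivity. After a translation, the Lagrangian projection there is, to leading order, a nonzero multiple of
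$$\bigl(t^3-\sigma t,\ c\,(3t^2-\sigma)\bigr),$$
where $\sigma$ is a local parameter in place of $s$. This arc is embedded for $\sigma<0$. For $\sigma>0$ it has one small loop, which is clockwise exactly when $c>0$. By (B), each birth stabilizes the knot and each death destabilizes it, with a sign that depends only on the sign of $g_s(t)$.

By induction over the singular moments, $L$ stabilized once for each birth is Legendrian isotopic to $L'$ stabilized once for each death. Finally, $x$ has no critical points for $s=0,1$, and its critical points never meet $\{g=0\}$. So births and deaths are equal in number in each of the regions $\{g>0\}$ and $\{g<0\}$.
\end{proof}

\section{Cancelling Stabilizations of Loose Legendrian Knots}\label{loose.sec}

In the next two lemmas, $S$ is one of $S_+$ and $S_-$.

\begin{lem}\label{destab.lem}
Let $U$ be a connected open set that meets the Legendrian knot $L$ and contains an overtwisted disk disjoint from $L$. Then $L$ can be changed inside $U$ to a Legendrian knot $\hat L$ with $S\hat L\simeq L$. The change, the stabilization and the isotopy all have compact support in $U$.
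\end{lem}

\begin{proof}
We will move $L$ until it visibly contains a small loop. Choose $\delta>0$ so that the model cylinder $C=\{r\le\pi,\ |z|\le\delta\}$ lies in $U\setminus L$. Replace $r$ by the polar angle $u$ of the vector $(\cos r,r\sin r)$, which increases from $0$ to $\pi$ as $r$ does. The contact structure becomes the kernel of $\cos u\,dz+\sin u\,d\theta$. We use three descriptions of it, treating $\theta$ as a real variable in the last two.
\begin{enumerate}
\item[(i)] For $u<\pi/2$, put $w=\sqrt{\tan u}\,e^{i\theta}$. The form is a multiple of $dz+|w|^2d\theta$. This is a Darboux chart containing the axis, with Lagrangian projection $w$.
\item[(ii)] For $u>0$, put $p=z\cos u+\theta\sin u$ and $q=\theta\cos u-z\sin u$. The form is $dp-q\,du$, so Legendrian curves have fronts in the $(u,p)$-plane.
\item[(iii)] For $0<u<\pi$, put $v=-\cot u$ and $F=p/\sin u=\theta-vz$. A Legendrian graph over $u$ is the same as a function $F(v)$, and $z=-dF/dv$.
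\end{enumerate}
The essential point is that $v$ ranges over all of $\R$.

{\it A model arc.} Let $\vartheta$ be an odd function with $\vartheta'>0$ on $(-1,1)$ and $\vartheta=3\pi/2$ on $[1,\infty)$. For small $\mu>0$, define a Legendrian arc $\beta$ in $C$ by
$$u=\mu^2+t^2,\qquad\theta=\vartheta(t/\mu),\qquad z=-\int_0^t\theta'\tan u\,dt .$$
For $t>0$ we have $z<0$. For $|t|\ge\mu$ the arc consists of two radial segments at heights $\pm\eta$, where $\eta=O(\mu^2)$. In chart (i) the projection of $\beta$ follows the imaginary axis outside a disk of radius $O(\mu)$. It has just one double point, given by $\theta=\pm\pi$. So it is a straight line with one small loop. Fix $\mu$ so small that $\eta<\delta$ and that (B) applies to this loop in the box $\{|w|\le1,\ |z|<\delta\}$.

The branch $t>0$ of $\beta$ is given by an increasing function $F$ that starts at $0$ and equals $3\pi/2+\eta v$ for $t\ge\mu$. Hence the front of $\beta$ in (ii) consists of two graphs $p=\pm f(u)$ joined at a cusp, with $f>0$ on $(\mu^2,\pi]$; note that $f(\pi)=\eta$. Multiplying $\theta$ and $z$ by $\varepsilon>0$ gives a Legendrian arc $\beta_\varepsilon$ with front $p=\pm\varepsilon f(u)$.

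{\it A finger move.} Apply (A) in the connected set $U\setminus C$. We may then assume that $L$ contains a short arc, oriented as we please, with front $p=\pm(u-u_0)^{3/2}$ for some $u_0$ slightly larger than $\pi$. By general position, $L$ meets the segment $\{\theta=z=0,\ u\le u_0\}$ only at the cusp point. Pull the cusp along this segment to $u=\mu^2$, through fronts made of a positive function and its negative. If these functions are $C^1$-small where they move, the finger stays near the segment and meets no other strand. So we can arrange that $L\cap C=\beta_\varepsilon$ for some small $\varepsilon$.

{\it Opening the finger.} The slope of the chord from $(0,F(0))$ to $(T,\varepsilon F(T))$ tends to $\varepsilon\eta\in(0,\delta)$ as $T\to\infty$. Hence there is a function $G(v)$, with $0<dG/dv<\delta$ to the right of the cusp, that equals $F$ for $v\le0$ and equals $\varepsilon F$ for large $v$. Interpolate linearly from the branches $\pm\varepsilon F$ to the branches $\pm G$. Near the cusp this only rescales $\theta$ and $z$, and near $u=\pi$ nothing moves. One branch stays in $\{-\delta<z<0\}$ and the other in $\{0<z<\delta\}$, so the arcs remain embedded in $C$. This is therefore a Legendrian isotopy of $L$.

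The knot now meets the box in (i) exactly in $\beta$, so it is a stabilization by (B). Both signs occur, since we were free to orient the cusp either way.
\end{proof}

\begin{lem}\label{cancel.lem}
Let $D_1$ and $D_2$ be disjoint overtwisted disks in a connected contact $3$-manifold $W$. Let $L_1$ and $L_2$ be Legendrian knots in $W\setminus(D_1\cup D_2)$ with $SL_1\simeq SL_2$ in $W\setminus(D_1\cup D_2)$. Then $L_1\simeq L_2$ in $W$.
\end{lem}

\begin{proof}
By (A), after moving $L_2$ we may assume that a single knot $X$ is the stabilization of $L_i$ in a closed ball $B_i\subset W\setminus(D_1\cup D_2)$, for both $i=1,2$. Join $D_i$ to $X$ by an arc that misses $B_i$ and the other disk. Generically the two arcs are disjoint. Thickening the disks and the arcs gives disjoint connected open sets $U_i\supset D_i$ that meet $X$ and satisfy $U_i\cap B_i=\emptyset$.

Let $T_i$ be the change of $X$ inside $U_i$ given by Lemma \ref{destab.lem}. It applies to any knot $Y$ that agrees with $X$ in $U_i$, and $ST_iY\simeq Y$. Changes in disjoint sets commute, so $T_1T_2X=T_2T_1X$, and $T_iX$ is the stabilization of $T_iL_i$ in $B_i$. Therefore
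$$L_1\simeq ST_1L_1\simeq T_1X\simeq ST_2T_1X=ST_1T_2X\simeq T_2X\simeq ST_2L_2\simeq L_2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The hypotheses do not depend on the coorienting field, since $V^\perp\cong\xi$ and the framings it induces on Legendrian knots are determined up to homotopy. So we may take $V$ to be the Reeb field of a contact form for $\xi$.

Let $k$ be the degree of a framed isotopy from $L$ to $L'$. Returning to $L$ along the Legendrian homotopy, which has degree $0$, shows that $k\in\Im\bar h_V=\Im\bar i_V$. Composing with a loop of framed knots of degree $-k$, we obtain a framed isotopy $K_s$ of degree $0$ from $L$ to $L'$.

We may assume that $K_s$ avoids $D$. Indeed, its track has measure zero, so some diffeotopy $\psi_\lambda$, supported near $D$ and away from $L\cup L'$, shrinks $D$ into the complement of the track. Replacing $K_s$ by $\psi_1^{-1}\circ K_s$ is a homotopy with fixed endpoints, so it preserves $e$ and $\tau$.

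Now apply Lemma \ref{corr.lem} and then Proposition \ref{stable.prop} in the manifold $M\setminus D$. They give $S_+^mS_-^nL\simeq S_+^mS_-^nL'$ in $M\setminus D$. By compactness, everything involved avoids a neighborhood of $D$. This neighborhood contains disjoint overtwisted disks $D_1,\dots,D_{2(m+n)}$, obtained by translating $D$ in the $z$-direction. Let $W_j=M\setminus(D\cup D_1\cup\dots\cup D_{2j})$. Our isotopy lies in $W_{m+n}$. Lemma \ref{cancel.lem} removes one stabilization from both sides at the cost of passing from $W_j$ to $W_{j-1}$. After $m+n$ steps we have $L\simeq L'$ in $W_0=M\setminus D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCC}
{\bf P.~Cahn, R.~Chatterjee, V.~Chernov} {\it Pseudo-Legendrian and Legendrian simplicity of links in 3-manifolds,} arXiv:2512.18185 (2025).

\bibitem{CC}
{\bf P.~Cahn, V.~Chernov} {\it Loose Legendrian and pseudo-Legendrian knots in 3-manifolds,} J.~Symplectic Geom. {\bf 18} (2020); arXiv:1405.5725.

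\bibitem{CdP}
{\bf R.~Casals, \'A.~del Pino} {\it Classification of Engel knots,} arXiv:1710.11034 (2017).

\bibitem{CE}
{\bf K.~Cieliebak, Ya.~Eliashberg} {\it From Stein to Weinstein and Back,} Amer. Math. Soc. Colloq. Publ. {\bf 59} (2012).

\bibitem{dPN}
{\bf \'A.~del Pino, L.~Nakamura} {\it The size of an overtwisted disk,} arXiv:2610.35755 (2026).

\bibitem{DG1}
{\bf F.~Ding, H.~Geiges} {\it Handle moves in contact surgery diagrams,} J.~Topology {\bf 2} (2009), 105--122.

\bibitem{DG2}
{\bf F.~Ding, H.~Geiges} {\it Neighbourhoods and isotopies of knots in contact 3-manifolds,} arXiv:1012.1721 (2010).

\bibitem{Dymara}
{\bf K.~Dymara} {\it Legendrian knots in overtwisted contact structures on $S^3$,} Ann. Global Anal. Geom. {\bf 19} (2001), 293--305.

\bibitem{Dymara2}
{\bf K.~Dymara} {\it Legendrian knots in overtwisted contact structures,} arXiv:math/0410122 (2004).

\bibitem{El}
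{\bf Ya.~Eliashberg} {\it Classification of overtwisted contact structures on 3-manifolds,} Invent. Math. {\bf 98} (1989), 623--637.

\bibitem{Etnyre}
{\bf J.~Etnyre} {\it Legendrian and transversal knots,} Handbook of Knot Theory, Elsevier (2005), 105--185.

\bibitem{FT}
{\bf D.~Fuchs, S.~Tabachnikov} {\it Invariants of Legendrian and transverse knots in the standard contact space,} Topology {\bf 36} (1997), 1025--1053.

\bibitem{Geiges}
{\bf H.~Geiges} {\it An Introduction to Contact Topology,} Cambridge Stud. Adv. Math. {\bf 109}, Cambridge University Press (2008).

\bibitem{Gromov}
{\bf M.~Gromov} {\it Partial Differential Relations,} Springer (1986).

\bibitem{HMW}
{\bf N.~Hungerb\"uhler, T.~Mettler, M.~Wasem} {\it Convex integration and Legendrian approximation of curves,} arXiv:1507.07661 (2015).

\bibitem{Levy}
{\bf S.~Levy} {\it Making Waves: A Guide to the Ideas behind Outside In,} with an article by W.~Thurston, A~K~Peters (1995).

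\bibitem{MNPS}
{\bf E.~Murphy, K.~Niederkr\"uger, O.~Plamenevskaya, A.~Stipsicz} {\it Loose Legendrians and the plastikstufe,} Geom. Topol. {\bf 17} (2013); arXiv:1211.3895.

\end{thebibliography}
\end{document}
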